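% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter

\title The smallest non-medial hamiltonian distributive
quasigroups\endtitle
\rightheadtext{Hamiltonian distributive quasigroups}

\abstract A short proof is given of the theorem of Herbera, Kepka and
N\v emec that the least order of a non-medial hamiltonian distributive
quasigroup is 729, and that this order is attained by exactly two
isomorphism classes, which are opposite to each other. The bound is
obtained, in the form $27\cdot9\cdot3$, from a single inequality in the
associated commutative Moufang loop. The case of equality supplies
three generators, and these determine the quasigroup up to a sign.
\endabstract

\endtopmatter

\document

\define\Ker{\operatorname{Ker}}
\define\Img{\operatorname{Im}}
\define\Z{\roman{Z}}
\define\Soc{\roman{S}}
\define\ep{\varepsilon}

\head 0. Introduction\endhead

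Normal subquasigroups of distributive quasigroups were considered as
early as 1929, by Burstin and Mayer \cite{4}. The main tool of the
subject came later, when Belousov \cite{1} and Soublin \cite{9}
represented distributive quasigroups over commutative Moufang loops
(see \cite{10} for the history). In this representation, the medial
quasigroups are those whose loop is an abelian group. They are
hamiltonian, i.e., all their subquasigroups are normal, and Soublin
asked whether a hamiltonian distributive quasigroup has to be medial
(\cite{9}, p.\ 175).

Kepka \cite{7} studied the hamiltonian property by means of
quasimodules, which are commutative Moufang loops with operators. The
question was answered by Herbera, Kepka and N\v emec (\cite{5}, 12.8):
non-medial examples exist, each has at least 729 elements, and those
with 729 elements form two isomorphism classes, anti-isomorphic to each
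other. Their proof represents quasimodules by ternary algebras, embeds
the underlying modules into an injective module of divided powers, and
examines the small submodules of the latter. No other proof seems to
have appeared. The computer enumeration of distributive quasigroups in
\cite{6} concerns the order 243.

The purpose of this note is to prove the whole theorem by counting in
the loop itself. The loop carries two endomorphisms into its centre,
multiplication by 3 and an operator $t$. After passing to a factor,
their common kernel has three elements. We show that, in the chain
obtained by iterating $P\mapsto 3P+tP$, each index is then at least a
third of the preceding one. The first index is at least 27 because the
loop is not associative, and this gives the bound. If the bound is
attained, the same inequality allows us to solve the equations that
define a standard set of generators. Only the Belousov--Soublin theorem
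and the basic properties of commutative Moufang loops are quoted
without proof.

Several ingredients are taken from earlier work. The passage to a
cocyclic factor is that of \cite{7} and \cite{5, 7.6}. The two examples
are those of \cite{5, 12.3}, and they are built on a classical formula
for commutative Moufang loops (see \cite{8}). Their defining relations,
the upper estimate in 2.1 and the computations in 3.4 are adapted from
\cite{5, 12.4, 12.5}. For modules, our inequality 4.2 is a standard
kind of length count in the Koszul complex of two elements (see
\cite{3, 1.6}). What is new is its direct application to the loop and
the use of its case of equality. These replace the representation
theorem for quasimodules and the module theory in Sections 6, 10 and 11
of \cite{5}. The explicit anti-isomorphism of \cite{5, 12.2} is not
needed either.

Section 1 fixes the terminology and translates the problem to
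quasimodules. Section 2 introduces the standard generators, called
frames, and Section 3 constructs the examples. The counting argument is
in Section 4, and the theorem is assembled in Section 5.

\head 1. Preliminaries\endhead

An infinite quasigroup satisfies the bound trivially, so all
quasigroups and loops are assumed to be finite until Section 5.

\subhead\nofrills 1.1 (Quasigroups)\,\,\endsubhead
A quasigroup is {\sl distributive} if it satisfies $x(yz)=(xy)(xz)$ and
$(xy)z=(xz)(yz)$, and {\sl medial} if it satisfies $(xy)(uv)=(xu)(yv)$.
Its {\sl opposite} has the multiplication $(x,y)\mapsto yx$. By
finiteness, a non-empty subset or an equivalence that is compatible
with the multiplication is also compatible with both divisions, and so
it is a subquasigroup or a congruence, respectively. A subquasigroup is
{\sl normal} if it is a block of a congruence, and a quasigroup is
{\sl hamiltonian} if all its subquasigroups are normal.

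\subhead\nofrills 1.2 (Commutative Moufang loops)\,\,\endsubhead
These are the commutative loops $Q(+)$ satisfying
$(x+x)+(y+z)=(x+y)+(x+z)$. We write
$[x,y,z]=((x+y)+z)-(x+(y+z))$ for the {\sl associator}. The
{\sl centre} $\Z(Q)$ consists of the elements that associate with all
pairs of elements. It is an abelian group, and its subgroups are normal
in $Q$. We use two classical facts (see \cite{2}):
\roster
\item"(M1)" (Moufang's theorem) If $[x,y,z]=0$ then $x,y,z$ generate an
abelian group. In particular, so do any two elements.
\item"(M2)" The mapping $x\mapsto 3x$ is an endomorphism of $Q$ into
$\Z(Q)$.
\endroster

\subhead\nofrills 1.3 (Quasimodules)\,\,\endsubhead
Here a {\sl quasimodule} is a commutative Moufang loop $Q$ together
with an endomorphism $t$ such that $tQ\subseteq\Z(Q)$. Homomorphisms
are required to commute with $t$, and a {\sl subquasimodule} is a
subloop $P$ with $tP\subseteq P$. If $P$ is a normal subloop then the
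corresponding congruence is compatible with $t$, and $Q/P$ is again a
quasimodule. We call $Q$ {\sl hamiltonian} if all its subquasimodules
are normal, and {\sl cocyclic} if some non-zero element lies in all its
non-zero subquasimodules.

\proclaim{1.4 Theorem} {\rm(Belousov \cite{1}, Soublin \cite{9}; see
\cite{6, Section 2.1})} A quasigroup $Q(\cdot)$ is distributive if and
only if there are a commutative Moufang loop $Q(+)$ and automorphisms
$f,g$ of $Q(+)$ such that, for all $x,y\in Q$,
$$
xy=f(x)+g(y),\quad f(x)+g(x)=x,\quad x+f(x)\in\Z(Q),\quad
x+g(x)\in\Z(Q).
$$
For any such representation, $Q(\cdot)$ is medial if and only if $Q(+)$
is associative.\qed
\endproclaim

In this situation, put $tx=x+f(x)$. Since the values of $t$ are
central, $t(x+y)=(x+y)+((tx-x)+(ty-y))=tx+ty$. Thus $Q$ is a
quasimodule, $f=t-1$, $g=2-t$ and
$$
xy=(tx-x)+(2y-ty).\tag1
$$
Conversely, in any quasimodule, $f=t-1$ and $g=2-t$ are endomorphisms
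with $f(x)+g(x)=x$, and both $x+f(x)=tx$ and $x+g(x)=3x-tx$ are
central. If $f$ and $g$ are injective then (1) defines a distributive
quasigroup $Q(\cdot)$, and we say that the quasimodule
{\sl represents} it.

\proclaim{1.5 Lemma} Let quasimodules $Q$ and $R$ represent quasigroups
$Q(\cdot)$ and $R(\cdot)$. Then:
\roster
\item"{\rm(i)}" $Q(\cdot)$ is hamiltonian if and only if $Q$ is
hamiltonian.
\item"{\rm(ii)}" $Q(\cdot)\simeq R(\cdot)$ if and only if $Q\simeq R$.
\item"{\rm(iii)}" The opposite of $Q(\cdot)$ is represented by the loop
$Q(+)$ with the operator $3-t$.
\endroster
\endproclaim

\demo{Proof} We have $f(x)=x\cdot0$, $g(y)=0\cdot y$,
$x+y=f^{-1}(x)\cdot g^{-1}(y)$ and $tx=x+f(x)$. Together with (1) and
finiteness, these formulas show that the subquasigroups containing $0$
are exactly the subquasimodules, that the two structures have the same
congruences, and that the quasigroup isomorphisms preserving $0$ are
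exactly the quasimodule isomorphisms. The left translations of a
distributive quasigroup are automorphisms, and every element is sent to
$0$ by one of them. Hence any subquasigroup can be moved so as to
contain $0$, and any isomorphism can be adjusted so as to preserve $0$.
This proves (i) and (ii). For (iii), replacing $t$ by $3-t$
interchanges $t-1$ and $2-t$.
\qed\enddemo

\head 2. Frames\endhead

A triple $(u,v,w)$ of elements of a quasimodule will be called a
{\sl frame} if
$$
tu=0,\qquad tv=3u,\qquad tw=3v,\qquad 3w=0,\qquad 9u\ne0.\tag2
$$
Then $9v=3tw=0$ and $27u=9tv=0$, so $u$ has order 27. We say that the
frame has {\sl sign} $\ep\in\{1,-1\}$ if $[u,v,w]=9\ep u$. A frame has
at most one sign, since $9u\ne-9u$.

\proclaim{2.1 Lemma} The subloop $H$ generated by a frame is a
subquasimodule with $|H|\ge729$. If the frame has a sign then
$|H|=729$.
\endproclaim

\demo{Proof} The endomorphism $t$ sends $u,v,w$ into $H$, so
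$tH\subseteq H$. The kernel of $t$ contains the elements $u\in H$ and
$3u=tv\in tH$, of orders 27 and 9. Further, $9u=t^2w\in t^2H$ has order
3. Hence
$$
|H|\ge27\,|tH|\ge27\cdot9\,|t^2H|\ge27\cdot9\cdot3.
$$
Suppose that the frame has a sign. The element $9u$ is central by (M2),
and the images of $u,v,w$ in $H/\langle9u\rangle$ associate. By (M1),
this factor is an abelian group. Its three generators are annihilated
by 9, 9 and 3, respectively, and so $|H|\le3\cdot(9\cdot9\cdot3)=729$.
\qed\enddemo

\proclaim{2.2 Proposition} If two quasimodules of order 729 have frames
of the same sign then they are isomorphic.
\endproclaim

\demo{Proof} Let $(u,v,w)$ and $(\bar u,\bar v,\bar w)$ be such frames
in $Q$ and $R$. By 2.1, they generate $Q$ and $R$. The pairs
$(u,\bar u)$, $(v,\bar v)$, $(w,\bar w)$ form a frame of the same sign
in $Q\times R$, so they generate a subquasimodule $H$ of order 729. The
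projections of $H$ to $Q$ and to $R$ are surjective, and therefore they
are isomorphisms.
\qed\enddemo

\head 3. Two examples\endhead

\flushpar{\bf 3.1} Let $M$ be the abelian group
$\Bbb Z_{27}\times\Bbb Z_9\times\Bbb Z_3$, with elements
$x=(x_0,x_1,x_2)$, and let $e=(9,0,0)$. Reducing the coordinates
modulo 3, define functions with values in $\Bbb Z_3$ by
$$
\omega(x,y)=x_0y_1-x_1y_0,\qquad c(x,y)=\omega(x,y)(x_2-y_2),
$$
and let $\det(x,y,z)\in\Bbb Z_3$ be the determinant with rows $x,y,z$.
For $\ep\in\{1,-1\}$, let $C_\ep$ be the set $M$ with the operations
$$
x\oplus y=x+y+\ep\,c(x,y)\,e,\qquad tx=(3x_1,3x_2,0).
$$
In this section, $+$ is the addition of the group $M$. Observe that $t$
is an endomorphism of $M$ with $tM\subseteq3M$, $t^3=0$ and
$\Ker t=\Bbb Z_{27}\times0\times0$.

\proclaim{3.2 Lemma} $C_\ep$ is a non-associative quasimodule, and its
associator is
$$
[x,y,z]=\ep\det(x,y,z)\,e.\tag3
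$$
\endproclaim

\demo{Proof} The function $c$ is symmetric, it depends only on the
cosets of its arguments modulo $3M$, and $c(x,nx)=0$ for all
$n\in\Bbb Z$. Also, $e\in3M$. It follows that $\oplus$ is commutative
with neutral element $0$, and that $x\oplus y=z$ has the unique
solution $y=z-x-\ep\,c(x,z-x)e$. It also follows that integer multiples
are the same for $\oplus$ as for $+$, and that every $a\in3M$ is
central and satisfies $x\oplus a=x+a$. By the bilinearity of $\omega$,
$$
\gather
c(x,y)+c(x+y,z)-c(y,z)-c(x,y+z)\\
=\omega(x,y)z_2+2\omega(x,z)y_2+\omega(y,z)x_2=\det(x,y,z).
\endgather
$$
This proves (3), and so the loop is not associative.

Put $d=\ep\det(x,y,z)e$. Since $\det(x,y,x\oplus z)=\det(x,y,z)$ and
$\det(x,z,y)=-\det(x,y,z)$, formula (3) gives
$$
\align
(x\oplus y)\oplus(x\oplus z)&=\bigl(x\oplus((x\oplus z)\oplus y)\bigr)+d,\\
(x\oplus z)\oplus y&=\bigl(x\oplus(y\oplus z)\bigr)-d.
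\endalign
$$
Thus $(x\oplus y)\oplus(x\oplus z)=x\oplus(x\oplus(y\oplus z))$, which
equals $(x\oplus x)\oplus(y\oplus z)$ by (3). So the loop is Moufang.
Finally, $te=0$ and $tM\subseteq3M$ show that the values of $t$ are
central and that $t(x\oplus y)=tx+ty=tx\oplus ty$.
\qed\enddemo

\proclaim{3.3 Lemma} $C_\ep$ represents a non-medial hamiltonian
distributive quasigroup $D_\ep$ of order 729.
\endproclaim

\demo{Proof} If $tx=x$ or $tx=2x$ then $t^3=0$ gives $x=0$ or $8x=0$,
so $x=0$ in both cases. Hence $C_\ep$ represents a distributive
quasigroup $D_\ep$, which is non-medial by 1.4 and 3.2.

Let $P$ be a non-zero subquasimodule of $C_\ep$. As $t^3=0$, it
contains a non-zero element of $\Ker t=\Bbb Z_{27}\times0\times0$, and
hence it contains $e$. The natural mapping of $C_\ep$ onto the abelian
group $M/\langle e\rangle$ is a loop homomorphism, and $P$ is the
preimage of a subgroup. Thus $P$ is normal, and 1.5(i) applies.
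\qed\enddemo

\proclaim{3.4 Lemma} {\rm(i)} $C_\ep$ has a frame, and all its frames
have sign $\ep$.\newline
{\rm(ii)} The loop of $C_\ep$ with the operator $s=3-t$ has a frame of
sign $-\ep$.
\endproclaim

\demo{Proof} (i) The elements $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ form a
frame. Let $(u,v,w)$ be any frame. From $tu=0$ we get $u=(k,0,0)$. From
$tv=3u$ we get $v_2=0$ and $v_1\equiv k$, and from $tw=3v$ we get
$w_2\equiv v_1$, the congruences being modulo 3. The matrix with rows
$u,v,w$ is therefore triangular, with determinant $k^3\equiv k$. By
(3), $[u,v,w]=\ep ke=9\ep u$.\newline
(ii) Take $u=(1,1,1)$, $v=(0,-1,1)$ and $w=(0,0,1)$. Then $su=0$,
$sv=(3,3,0)=3u$, $sw=(0,-3,0)=3v$, $3w=0$ and $9u=e$. Since
$\det(u,v,w)=-1$, the sign is $-\ep$.
\qed\enddemo

\head 4. Hamiltonian quasimodules\endhead

Let $Q$ be a quasimodule. By (M2), $x\mapsto(3x,tx)$ is a homomorphism
of the loop $Q$ into the abelian group $\Z(Q)\times\Z(Q)$. We denote
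its kernel by $\Soc(Q)$. For a subquasimodule $P$ of $Q$, put
$$
P'=3P+tP.
$$
This is a subquasimodule contained in $P\cap\Z(Q)$. In particular, it
is an abelian group and it is normal in $Q$. We write $P''=(P')'$, and
so on.

\proclaim{4.1 Lemma} {\rm(i)} Every non-associative hamiltonian
quasimodule has a non-associative cocyclic factor.\newline
{\rm(ii)} If $Q$ is non-associative and cocyclic then $\Soc(Q)$ has
three elements, contains all associators, and lies in every non-zero
subquasimodule.
\endproclaim

\demo{Proof} (i) Choose a non-zero associator $a$ and a subquasimodule
$N$ maximal with respect to $a\notin N$. Then $N$ is normal. In the
factor by $N$, the image of $a$ is a non-zero associator that lies in
every non-zero subquasimodule.\newline
(ii) A homomorphism into a group annihilates all associators. So they
lie in $\Soc(Q)$, and $\Soc(Q)\ne0$. Let $e\ne0$ belong to every
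non-zero subquasimodule. If $0\ne x\in\Soc(Q)$ then $\{0,x,-x\}$ is a
subquasimodule of order 3, whence $x=\pm e$. Thus
$\Soc(Q)=\{0,e,-e\}$.
\qed\enddemo

\proclaim{4.2 Lemma} Assume that $|\Soc(Q)|=3$, and let $P$ be a
subquasimodule of $Q$. Then
$$
|P/P'|\le3\,|P'/P''|.
$$
If equality holds then, for all $y,z\in P'$ with $ty=3z$, there is
$x\in P$ with $(3x,tx)=(y,z)$.
\endproclaim

\demo{Proof} Consider the loop homomorphisms
$$
\alpha\colon P\to P'\times P',\quad x\mapsto(3x,tx),\qquad
\beta\colon P'\times P'\to P'',\quad(y,z)\mapsto ty-3z.
$$
We have $\Ker\alpha\subseteq\Soc(Q)$ and $\beta\alpha=0$, and $\beta$
is surjective by the definition of $P''$. Therefore
$$
|P|/3\le|\Img\alpha|\le|\Ker\beta|=|P'|^2/|P''|.
$$
This is the required inequality, and equality forces
$\Img\alpha=\Ker\beta$.
\qed\enddemo

\proclaim{4.3 Proposition} Let $Q$ be a non-associative cocyclic
quasimodule. Then $|Q|\ge729$. If $|Q|=729$ then $Q$ has a frame with a
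sign.
\endproclaim

\demo{Proof} We have $Q'\ne0$, since otherwise $Q=\Soc(Q)$ would be a
group of order 3. By 4.1(ii), $Q'$ contains all associators, so $Q/Q'$
is an abelian group of exponent 3. If it were generated by the images
of two elements $a,b$, then $Q=\langle a,b\rangle+\Z(Q)$ would be
associative by (M1). Hence $|Q/Q'|\ge27$. Applying 4.2 to $Q$ and then
to $Q'$, we obtain $|Q'/Q''|\ge9$ and $|Q''/Q'''|\ge3$. Consequently,
$$
|Q|=|Q/Q'|\cdot|Q'/Q''|\cdot|Q''/Q'''|\cdot|Q'''|\ge27\cdot9\cdot3=729.
$$

Now let $|Q|=729$. Then the three indices are exactly 27, 9 and 3, and
$Q'''=0$. Thus $Q''=\Soc(Q)=\{0,e,-e\}$ for some $e\ne0$, and equality
holds in 4.2 for both $P=Q'$ and $P=Q$. The case $P=Q'$, applied to the
pairs $(e,0)$ and $(0,e)$, gives $p,q\in Q'$ with
$$
(3p,tp)=(e,0),\qquad(3q,tq)=(0,e).
$$
Each of the pairs $(y,z)=(p,0)$, $(q,p)$, $(0,q)$ then satisfies
$ty=3z$. So the case $P=Q$ gives $u,v,w\in Q$ with
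$$
(3u,tu)=(p,0),\qquad(3v,tv)=(q,p),\qquad(3w,tw)=(0,q).
$$
These equations and $9u=3p=e\ne0$ say that $(u,v,w)$ is a frame. By
2.1, it generates $Q$, and hence $[u,v,w]\ne0$ by (M1). As this
associator lies in $\Soc(Q)$, it equals $9u$ or $-9u$.
\qed\enddemo

\head 5. The synthesis\endhead

\proclaim{5.1 Theorem} {\rm(Herbera, Kepka, N\v emec \cite{5, 12.8})}
\roster
\item"{\rm(i)}" A hamiltonian distributive quasigroup with fewer than
729 elements is medial.
\item"{\rm(ii)}" A quasigroup of order 729 is non-medial, hamiltonian
and distributive if and only if it is isomorphic to $D_1$ or to
$D_{-1}$.
\item"{\rm(iii)}" The quasigroups $D_1$ and $D_{-1}$ are
anti-isomorphic and are not isomorphic.
\endroster
\endproclaim

\demo{Proof} Let $D$ be a finite non-medial hamiltonian distributive
quasigroup. By 1.4 and 1.5(i), it is represented by a non-associative
hamiltonian quasimodule $Q$. By 4.1(i), $Q$ has a non-associative
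cocyclic factor, and this factor has at least 729 elements by 4.3. This
proves (i).

If $|D|=729$ then the factor is $Q$ itself, so $Q$ has a frame of some
sign $\ep$ by 4.3. Then $Q\simeq C_\ep$ by 2.2 and 3.4(i), and
$D\simeq D_\ep$ by 1.5(ii). Together with 3.3, this proves (ii).

Isomorphisms preserve frames and their signs, so $C_1\not\simeq C_{-1}$
by 3.4(i), and $D_1\not\simeq D_{-1}$ by 1.5(ii). Finally, by 1.5(iii)
and 3.4(ii), the opposite of $D_1$ is represented by a quasimodule of
order 729 with a frame of sign $-1$. This quasimodule is isomorphic to
$C_{-1}$ by 2.2, and so the opposite of $D_1$ is isomorphic to
$D_{-1}$.
\qed\enddemo

\flushpar{\bf 5.2} {\smc Remark.} In terms of the group $M$ of 3.1, the
multiplication of $D_\ep$ is
$$
xy=(t-1)x+(2-t)y-\ep\,(x_0y_1-x_1y_0)(x_2-y_2)\,e.
$$
Thus $D_1$ and $D_{-1}$ are the quasigroups
$\Cal C(\bigtriangledown_1)$ and $\Cal C(\bigtriangledown_2)$ of
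\cite{5, 12.7}.

\Refs
\widestnumber\no{10}

\ref\no 1\by V. D. Belousov\paper On the structure of distributive
quasigroups\jour Mat. Sb.\vol 50(92)\yr 1960\pages 267--298
\lang Russian\endref

\ref\no 2\by R. H. Bruck\book A Survey of Binary Systems\publ Springer
\publaddr Berlin\yr 1958\endref

\ref\no 3\by W. Bruns and J. Herzog\book Cohen--Macaulay Rings
\publ Cambridge University Press\publaddr Cambridge\yr 1993\endref

\ref\no 4\by C. Burstin and W. Mayer\paper Distributive Gruppen von
endlicher Ordnung\jour J. Reine Angew. Math.\vol 160\yr 1929
\pages 111--130\endref

\ref\no 5\by D. Herbera, T. Kepka and P. N\v emec\paper Hamiltonian
selfdistributive quasigroups\jour J. Algebra\vol 289\yr 2005
\pages 70--104\finalinfo arXiv:math/0403181, whose numbering is used
here\endref

\ref\no 6\by P. Jedli\v cka, D. Stanovsk\'y and P. Vojt\v echovsk\'y
\paper Distributive and trimedial quasigroups of order 243
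\jour Discrete Math.\vol 340\yr 2017\pages 404--415
\finalinfo arXiv:1603.00608\endref

\ref\no 7\by T. Kepka\paper Hamiltonian quasimodules and trimedial
quasigroups\jour Acta Univ. Carolin. Math. Phys.\vol 26\issue 1\yr 1985
\pages 11--20\endref

\ref\no 8\by T. Kepka and P. N\v emec\paper Commutative Moufang loops
and distributive groupoids of small orders\jour Czechoslovak Math. J.
\vol 31(106)\yr 1981\pages 633--669\endref

\ref\no 9\by J.-P. Soublin\paper \'Etude alg\'ebrique de la notion de
moyenne\jour J. Math. Pures Appl.\vol 50\yr 1971\pages 53--264\endref

\ref\no 10\by D. Stanovsk\'y\paper A guide to self-distributive
quasigroups, or latin quandles\jour Quasigroups Related Systems\vol 23
\yr 2015\pages 91--128\finalinfo arXiv:1505.06609\endref

\endRefs
\enddocument
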